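\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\G}{\mathbb G}
\newcommand{\M}{{\tt M}}\newcommand{\br}{\mathbf r}\newcommand{\bj}{\mathbf j}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cU}{\mathcal U}
\newcommand{\fN}{\mathfrak N}\newcommand{\eps}{\varepsilon}
\renewcommand{\L}{\Lambda}\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Loop lengths in the interacting Bose gas]{The interacting Bose gas: large deviations for the loop lengths, and a repulsive potential without interlacements}
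\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf Abstract:} We study the interacting Bose gas in $\R^d$, $d\ge2$, at arbitrary positive temperature and density. First, we prove a large-deviation principle in the canonical ensemble for the entire distribution of the loop lengths. The pair potential is repulsive and reflection symmetric, and it may be discontinuous, unbounded and of infinite range. The rate function is a minimum of energy plus entropy over stationary processes of loops and interlacements. K\"onig's recent principle for the density of long loops follows for these potentials.

Second, we disprove K\"onig's conjecture that interlacements must appear at high density in $d\ge3$. For any given temperature we construct a smooth, compactly supported, superstable repulsive potential for which no minimiser contains interlacements, at any density. Its grand-canonical state has no Bose--Einstein condensate, at any chemical potential.
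\end{quote}

\noindent{\it MSC 2020.} 60F10; 60J65; 82B10.

\noindent{\it Keywords and phrases.} Interacting Bose gas, Feynman cycles, interlacements, specific entropy, large deviations, cluster formation.

\section{Introduction}

\subsection{Background and purpose}
The Feynman--Kac formula turns a gas of bosons into an ensemble of interacting Brownian loops. Feynman \cite{F53} proposed that Bose--Einstein condensation (BEC) should show up as a positive density of particles in long loops. K\"onig \cite{K26} gave a large-deviation principle (LDP) for this density. His rate function is a variational formula over stationary processes of loops and {\em interlacements}, that is, bi-infinite paths. He conjectured that in $d\ge3$ the minimisers must contain interlacements once the density is large.

We strengthen the LDP, and we then show that the conjecture fails in his class of potentials. The results are stated in Section 2 and discussed in Section 3. Sections 4 and 5 prove the LDP, and Section 6 contains the counterexample.

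\subsection{The interacting Bose gas}
Fix $d\ge2$ and $\beta,\rho\in(0,\infty)$. Let $\L=\L_N$ be centred cubes with $N/|\L_N|\to\rho$, and let
$$H_N=-\sum_{i=1}^N\Delta_i+\sum_{i<j}v(x_i-x_j)$$
act on symmetric functions, with Dirichlet or periodic boundary condition. In the periodic case $x_i-x_j$ denotes the shortest representative. The partition function is $Z_N=\Tr e^{-\beta H_N}$, and the free energy is ${\rm f}(\beta,\rho)=-\lim_N(\beta|\L_N|)^{-1}\log Z_N$.

Put $U=[0,1)^d$ and $\|w\|_*=\sum_{z\in\Z^d}\sup_{z+U}|w|$.

\medskip\noindent{\bf Assumption (W).} {\em The potential $v\colon\R^d\to[0,\infty]$ is measurable and invariant under a change of sign of any coordinate. It is bounded away from zero near the origin and lies in $L^p_{\rm loc}$ for some $p>d/2$. For some $r\in\N$, the tail $\bar v=v\mathbf 1_{\{|x|\ge r\}}$ satisfies $\|\bar v\|_*<\infty$.}
\medskip

Examples are soft spheres, Gaussians, the Yukawa potential in $d=3$, and potentials with tails $|x|^{-d-\eps}$.

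\subsection{Rewrite in terms of legs}
A {\em leg} is a continuous map $f\colon[0,\beta]\to\R^d$, and $|f|$ is the diameter of its range. Let ${\rm w}_{x,y}$ be the unnormalised Brownian bridge measure on legs from $x$ to $y$, with generator $\Delta$ and total mass $g(x-y)$.

A {\em configuration} $\omega=(\xi,\gamma)$ consists of a locally finite set $\xi\subset\R^d$ and a set $\gamma$ of legs with endpoints in $\xi$, such that at most one leg starts and at most one ends at each point. A point where no leg starts is a {\em head}, and one where no leg ends is a {\em tail}. If there are neither, $\omega$ is {\em closed}. It then splits into loops and interlacements, and the length of a loop is its number of legs. We put
$$n_t=\sum_{f\in\gamma}\delta_{f(t)},\qquad V(f,f')=\int_0^\beta v(f(t)-f'(t))\,\d t,\qquad \Phi(\omega)=\frac12\sum_{f\ne f'}V(f,f').$$

For an open box $W$, the restriction $\omega_W$ keeps the points in $W$ and the legs that lie entirely in $W$. Our reference measure on such configurations is
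$$\M_W=\sum_{n\ge0}\frac1{n!}\int_{W^n}\d x\sum_\pi\bigotimes_{i\in{\rm dom}\,\pi}{\rm w}_{x_i,x_{\pi(i)}}(\d f_i;\,f_i\subset W),$$
where $\pi$ runs over the injections from a subset of $\{1,\dots,n\}$ into $\{1,\dots,n\}$. On a torus we use the same formula with the bridges of the torus, and $|f|$ refers to the lift of $f$. Define
$$Z_N(A)=\int_Ae^{-\Phi}\,\mathbf 1\{\omega\text{ closed},\ |\xi|=N\}\,\d\M_{\L_N}.$$
By the Feynman--Kac formula \cite{G70}, the total mass of this measure is $Z_N$. The canonical Gibbs measure is $\P_N=Z_N(\cdot)/Z_N$.

\section{Main results}

\subsection{The specific entropy}
Let $\mathcal P$ be the set of shift-invariant laws of closed configurations with $\sup_t\E_P[n_t(U)^2]<\infty$. For $P\in\mathcal P$, let $\rho(P)$ be the density of all points, $\rho_k(P)$ the density of points on loops of length $k$, and $\rho_\infty(P)=\rho(P)-\sum_k\rho_k(P)$ the density of points on interlacements. The energy density is
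$$e(P)=\frac12\,\E_P\sum_{f\colon f(0)\in U}\ \sum_{f'\ne f}V(f,f').$$
Write $H(Q|\M)=\int\log(\d Q/\d\M)\,\d Q$ if $Q\ll\M$, and $H(Q|\M)=\infty$ otherwise. Let $P_W$ be the law of $\omega_W$, let $W_R$ be the centred open cube of side $R$, and put $h_R(P)=R^{-d}H(P_{W_R}|\M_{W_R})$.

\begin{theorem}[Specific entropy]\label{T1}
For $P\in\mathcal P$, the limit $h(P)=\lim_{R\to\infty}h_R(P)$ exists in $(-\infty,\infty]$, and $h$ is affine. If $h(P)<\infty$, then $\E_P\sum_{f(0)\in U}|f|^2<\infty$.
\end{theorem}

\subsection{The variational description}
Put $F=h+e$. Let $\fN_k$ be the number of particles in loops of length $k$. The sequence $\br_N=(\rho\,\fN_k/N)_{k\in\N}$ lies in $\mathcal R=\{\br\in[0,\infty)^\N\colon\sum_kr_k\le\rho\}$, which is compact in the product topology.

\begin{theorem}[LDP for all loop lengths]\label{T2}
Assume (W). For $\br\in\mathcal R$ put
$$I(\br)=\inf\{F(P)\colon P\in\mathcal P,\ \rho(P)=\rho,\ \rho_k(P)=r_k\ \forall k\in\N\}.$$
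Then $I$ is convex and lower semicontinuous, and the infimum is attained when it is finite. For both boundary conditions, $\beta{\rm f}(\beta,\rho)=\min I$, and $\br_N$ satisfies under $\P_N$ an LDP with speed $|\L_N|$ and rate function $I-\min I$.
\end{theorem}

Let $\fN_{>\ell}=\sum_{k>\ell}\fN_k$. As in \cite{K26}, cut $\L_N$ by a grid into cubes of side $R$, and call a loop {\em $R$-crossing} if it has points in two of them. Let $\fN^R$ be the number of particles in such loops.

\begin{cor}[Density of long loops]\label{C3}
Assume (W). For $s\in[0,\rho]$ the minimum
$$\chi_\rho(s)=\min\{F(P)\colon P\in\mathcal P,\ \rho(P)=\rho,\ \rho_\infty(P)\ge s\}$$
exists and equals the infimum under the constraint $\rho_\infty(P)=s$. The function $\chi_\rho$ is finite, continuous, convex and non-decreasing. Moreover,
$$\lim_{\delta\downarrow0}\lim_{\ell\to\infty}\lim_{N\to\infty}\frac1{|\L_N|}\log\P_N\Big(\Big|\frac{\fN_{>\ell}}{|\L_N|}-s\Big|\le\delta\Big)=-\big(\chi_\rho(s)-\chi_\rho(0)\big),$$
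where the two inner limits may both be read as $\limsup$ or both as $\liminf$. The same holds for $\fN^R$ as $R\to\infty$.
\end{cor}

\subsection{The variational formula and BEC}
By Corollary \ref{C3}, the rate function vanishes exactly on an interval $[0,\rho_*]$. Its endpoint $\rho_*$ is the largest interlacement density among the minimisers of $F$ at density $\rho$.

Assumption (V) of \cite{K26} asks that $v\ge0$ be bounded, continuous and compactly supported, and that for some $C>0$
\begin{equation}\label{V}
\sum_{i<j\le k}v(x_i-x_j)\ge C\big(k^2/|W|-k\big)\qquad\text{for all boxes }W\supset[-1,1]^d\text{ and }x_1,\dots,x_k\in W.
\end{equation}
In \cite[Section 2.4]{K26}, $\rho_{\rm c}$ is the supremum of the densities at which some minimiser has no interlacements. It is conjectured there that $\rho_{\rm c}<\infty$ in $d\ge3$, and (V) is suggested as a class in which to prove this.

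\begin{theorem}[A potential without interlacements]\label{T4}
For every $d\ge2$ and $\beta_*>0$ there is a smooth radial potential $v$ satisfying (V) and (W) with the following properties at $\beta=\beta_*$.
\begin{enumerate}
\item For every $\rho>0$ and $s\in(0,\rho]$ we have $\chi_\rho(s)>\chi_\rho(0)$. That is, every minimiser consists of finite loops only.
\item For every $\mu\in\R$, the one-particle density matrix of the grand-canonical state on the torus $\L$ has operator norm $O((\log|\L|)^d)$.
\end{enumerate}
For the same $v$ and any other $\beta$, (1) holds for all large $\rho$, and (2) holds for all large $\mu$. In particular, $\rho_{\rm c}=\infty$ at every temperature.
\end{theorem}

\section{Discussion}

\subsection{Comparison with K\"onig's theorem}
Theorem 2.5 of \cite{K26} concerns two densities, an iterated limit, and potentials satisfying (V). Theorem \ref{T2} concerns all loop lengths jointly, a single limit, and an exactly fixed particle number. It needs neither boundedness, continuity nor finite range. We do require $d\ge2$ and reflection symmetry. Every radial potential satisfying (V) satisfies (W).

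The entropy in \cite{K26} is conditioned on the entry and exit data of the paths that leave a box, while $h$ also charges for these data. We use no result of \cite{K26}. Since rate functions are unique, the two variational formulas differ by an additive constant wherever both theorems apply, so Theorem \ref{T4}(1) does not depend on the choice of formula. The inequality $\chi_\rho(s)\ge\chi_\rho(0)$ corresponds to \cite[Lemma 2.13]{K26}. We claim attainment only for the constraint $\rho_\infty\ge s$, because finite loops can converge to interlacements.

We do not treat hard cores, and we do not decide whether $\rho_*>0$ occurs for other potentials.

\subsection{Our strategy}
The upper bound in Theorem \ref{T2} follows from approximate superadditivity of the entropy and compactness. For the lower bound, the open paths in a box must be closed at negligible cost. We surround the box by time-reversed mirror images with the same boundary data, so that every head faces a tail and one leg joins the two.

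The potential in Theorem \ref{T4} is small near the origin, very large on a shell, and falls steeply to zero outside. The particles then form clusters, which behave like hard balls. A gap with room for one more cluster gets filled, and such a saturated packing has no channels along which a particle could travel. Local failures of this picture obey a Peierls bound, so no crystalline order is needed.

\subsection{Literature survey}
A variational formula for small densities is in \cite{ACK11}, and LDPs for models whose interaction depends only on the cycle counts are in \cite{AD18}. Infinite-volume Gibbs measures on legs were constructed in \cite{BDM24}, using the entropy method of \cite{GZ93}. Our state space and compactness argument follow these ideas.

Cluster formation for bounded repulsive potentials was predicted in \cite{L07}, studied for classical ground states in \cite{S11}, and simulated for bosons in \cite{SMB11}. Absence of BEC in dilute gases above an explicit temperature is proved in \cite{SU09}. In the other direction, the preprint \cite{S23} claims infinite cycles at high density when $v\ge0$ and $\hat v\ge0$, and the preprints \cite{O1,O2} establish BEC for dilute gases at low temperature. Our potential is not of positive type, and its density threshold depends on $\beta$, so there is no conflict with these works.

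Lemma \ref{Linc} rests on Davies' method \cite{D89}. Its combination with exterior powers, and the use of Fock-space localisation \cite{L11} for joint bounds on defective cells, also appear in \cite{O1,O2}.

\section{Proof of Theorem \ref{T1}: the specific entropy}

For a measure $n$ put $\|n\|^2=\int n(x+U)^2\,\d x$, and regard $\xi$ as a counting measure. Constants $c,C$ may change from line to line. For $w\ge0$ and a probability measure $k$,
\begin{equation}\label{bil}
\iint w(x-y)\,n(\d x)\,n'(\d y)\le C\|w\|_*\|n\|\,\|n'\|,\qquad \|n*k\|\le\|n\|.
\end{equation}
The same holds on a torus, with $w$ periodised. Since $v\ge c$ near the origin,
\begin{equation}\label{ss}
\int_0^\beta\|n_t\|^2\,\d t\le C(\Phi+|\xi|).
\end{equation}

\begin{lemma}[Exponential moments]\label{Lexp}
There are $a,c,C>0$ such that $\int e^{a\sum_f|f|^2-c|\xi|}\,\d\M_W\le e^{C|W|}$ for every box or large torus $W$. Consequently, if $\E_Q|\xi|<\infty$,
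\begin{equation}\label{low}
H(Q|\M_W)\ge\E_Q\Big[a\sum_f|f|^2-c|\xi|\Big]-C|W|.
\end{equation}
\end{lemma}

\begin{proof}
For small $a$, the kernel $g_a(x-y)=\int e^{a|f|^2}\,{\rm w}_{x,y}(\d f)$ has a Gaussian bound. The integral is the exponential of the total weight of all loops and open strands. Those with $k$ points have weight at most $C|W|(e^{-c}\|g_a\|_1)^k$, which is summable for large $c$. Jensen's inequality gives \eqref{low}.
\end{proof}

In particular $e^{-c|\xi|}\M_W$ is finite, so the usual properties of relative entropy apply to $H(\cdot|\M_W)$.

\begin{lemma}[Approximate superadditivity]\label{Lsup}
Divide a box or large torus $W$, up to a null set, into open boxes $W_i$. Let $\mathcal O$ be the total number of heads of the $\omega_{W_i}$. If $\E_Q\|\xi\|^2<\infty$, then
$$H(Q|\M_W)\ge\sum_iH(Q_{W_i}|\M_{W_i})-C(\E_Q\mathcal O)^{1/2}(\E_Q\|\xi\|^2)^{1/2}.$$
\end{lemma}

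\begin{proof}
Given the $\omega_{W_i}$, each of their heads starts either no leg of $\omega$ or one leg to some point of $\xi$. Hence the image of $\M_W$ under $\omega\mapsto(\omega_{W_i})_i$ has density at most $e^\Psi$ with respect to $\bigotimes_i\M_{W_i}$, where
$$\Psi=\sum_{x\text{ head}}\log\Big(1+\sum_{y\in\xi}g(x-y)\Big)\le\mathcal O^{1/2}\Big(\sum_{x,y\in\xi}g(x-y)\Big)^{1/2}\le C\mathcal O^{1/2}\|\xi\|.$$
Here we used $\log(1+s)\le\sqrt s$ and \eqref{bil}, with $g$ periodised on the torus. Relative entropy decreases under measurable maps and is superadditive for a product reference measure. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Call a leg {\em removed} if it has an endpoint in $W_R$ but does not lie in $W_R$. By shift-invariance, for $\psi\ge0$,
\begin{equation}\label{rem}
\E_P\sum_{f\text{ removed}}\psi(|f|)\le2R^d\,\E_P\sum_{f(0)\in U}\psi(|f|)\min\{1,2d|f|/R\}.
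\end{equation}
Thus $\omega_{W_R}$ has $o(R^d)$ heads and tails on average.

Divide $W_{R'}$ into translates of $W_R$ and boxes of total volume $o(R'^d)$. Lemma \ref{Lsup}, with \eqref{low} for the leftover boxes, gives $\liminf_{R'}h_{R'}(P)\ge h_R(P)-\eps_R$, where $\eps_R\to0$. Hence the limit exists. For a mixture of two laws, $h_R$ differs from the mixture of the two values by at most $R^{-d}\log2$, so $h$ is affine. The last claim follows from \eqref{low} and monotone convergence.
\end{proof}

Shift-invariance and monotone convergence also give
\begin{equation}\label{en}
R^{-d}\,\E_P\Phi(\omega_{W_R})\uparrow e(P)\qquad\text{as }R\to\infty.
\end{equation}

\section{Large deviation analysis}

For $\br\in\mathcal R$ put
$$J^+(\br)=-\inf_{\cU}\limsup_{N\to\infty}\frac1{|\L|}\log Z_N(\br_N\in\cU),$$
where $\cU$ runs over the open neighbourhoods of $\br$. Define $J^-$ in the same way with $\liminf$. Both functions are lower semicontinuous, and $J^+\le J^-$.

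\subsection{Upper bound}

\begin{prop}\label{Pup}
If $J^+(\br)<\infty$, there is $P\in\mathcal P$ with $\rho(P)=\rho$, $\rho_k(P)=r_k$ for all $k$, and $F(P)\le J^+(\br)$.
\end{prop}

\begin{proof}
Along a subsequence, choose neighbourhoods $\cU_N$ shrinking to $\br$ such that $Q_N=\P_N(\cdot\,|\,\br_N\in\cU_N)$ satisfies
\begin{equation}\label{QN}
H(Q_N|\M_\L)+\E_{Q_N}\Phi=-\log Z_N(\br_N\in\cU_N)\le(J^+(\br)+o(1))|\L|.
\end{equation}
In the Dirichlet case we also regard $Q_N$ as a law on the torus, which does not change the entropy. By \eqref{low}, $\E_{Q_N}[\Phi+\sum_f|f|^2]\le C|\L|$. The law $Q_N$ is invariant under rotating all loops in time, so \eqref{ss} gives $\E_{Q_N}\|n_t\|^2\le C|\L|$ for every $t$.

Let $P_N$ be the periodic extension of $Q_N$, shifted by a uniformly random vector. It is shift-invariant, and
\begin{equation}\label{mom}
\sup_t\E_{P_N}[n_t(U)^2]\le C,\qquad \E_{P_N}\sum_{f(0)\in U}|f|^2\le C.
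\end{equation}
Divide the torus into cubes of side $R$ and boxes of total volume $o(|\L|)$. Apply Lemma \ref{Lsup} and average over all shifts of this division. The averaged mean number of heads is at most $C|\L|/R+o(|\L|)$. Convexity of the entropy therefore yields
$$h_R(P_N)\le|\L|^{-1}H(Q_N|\M_\L)+CR^{-1/2}+o(1).$$
For every $M$, ignoring the windows that meet $\partial\L$, we also have
$$R^{-d}\,\E_{P_N}[\Phi(\omega_{W_R})\wedge M]\le|\L|^{-1}\E_{Q_N}\Phi+o(1).$$

The entropy bound makes the densities of $(P_N)_{W_R}$ uniformly integrable with respect to $e^{-c|\xi|}\M_{W_R}$. Along a further subsequence they converge weakly in $L^1$, for all $R\in\N$. The limits are consistent, so Kolmogorov's theorem gives a shift-invariant law $P$ on configurations in $\R^d$. It inherits the bounds \eqref{mom}, and $\rho(P)=\rho$ by uniform integrability.

Fix $k$. By \eqref{mom} and shift-invariance, the mean number of points in $U$ whose $k$ next or $k$ previous legs do not all lie in $W_R$ is at most $C_k/R^2$, uniformly in $N$. For every other point, $\omega_{W_R}$ shows whether it is on a loop of length $k$. Hence $P$ is concentrated on closed configurations, and $\rho_k(P)=r_k$.

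Finally, lower semicontinuity of the entropy and \eqref{QN} give
$$h_R(P)+R^{-d}\,\E_P[\Phi(\omega_{W_R})\wedge M]\le J^+(\br)+CR^{-1/2}.$$
Let $M\to\infty$ and then $R\to\infty$, and use \eqref{en}.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{Plow}
Let $P\in\mathcal P$ satisfy $\rho(P)=\rho$ and $F(P)<\infty$, and let $\eps>0$. Then there is $\br'\in\mathcal R$ with $\sum_kr_k'=\rho$, with $|r_k'-\rho_k(P)|\le\eps$ for $k\le1/\eps$, and with $J^-(\br')\le F(P)+\eps$.
\end{prop}

\begin{proof}
Take $R\in\N$ and an even $m\in\N$. In this proof, $o(1)$ vanishes as $N\to\infty$, $m\to\infty$ and $R\to\infty$, in this order.

{\em Step 1: mirrored copies.} Let $W=(0,R)^d$. Let $\mathbf b$ record the numbers of heads and of tails of $\omega_W$ in each unit cell of $W$. This vector has $2R^d$ entries, and their sum has mean $o(R^d)$ by \eqref{rem}. An $\N_0$-valued variable with mean $s$ has Shannon entropy at most $(1+s)\log(1+s)-s\log s$. By concavity, $\mathbf b$ has Shannon entropy $o(R^d)$. Hence
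\begin{equation}\label{cond}
\E\big[H(P_W(\cdot\,|\,\mathbf b)\,|\,\M_W)\big]=H(P_W|\M_W)+o(R^d).
\end{equation}

A {\em block} consists of the boxes $W_\bj=W+(R+r)\bj$ with $\bj\in\{0,\dots,m-1\}^d$. Let $T_\bj\colon W\to W_\bj$ be the translation composed with the reflections of those coordinates $i$ for which $j_i$ is odd. Draw $\mathbf b$, and then draw $m^d$ conditionally independent copies of $\omega_W$ given $\mathbf b$. Place the $\bj$-th copy into $W_\bj$ by $T_\bj$, and reverse time in it if $\sum_ij_i$ is odd.

These operations preserve the reference measure, the energy and the loop lengths. Time reversal exchanges heads and tails. So for neighbours $\bj,\bj'$ and any unit cell $K\subset W$, there are as many heads in $T_\bj K$ as tails in $T_{\bj'}K$.

{\em Step 2: connections.} For each cell $K$, fix a face of $W$ nearest to $K$, say orthogonal to $e_i$. Pair each box $W_\bj$ with its neighbour across the image of this face under $T_\bj$. This rule is symmetric. It pairs all boxes, except possibly those in the layers $j_i=0$ and $j_i=m-1$. Since $d\ge2$ and $m$ is even, we can pair the boxes of these layers with neighbours in another direction. We call these pairs {\em exceptional}.

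For each pair $\bj,\bj'$, match the heads in $T_\bj K$ with the tails in $T_{\bj'}K$ in lexicographic order, and vice versa. Join each head $x$ to its tail $y$ by an independent leg
$$f(t)=x+\tfrac t\beta(y-x)+D\tau(t)\mathbf u+B(t),\qquad\tau(t)=\min\{t,\beta-t\}/\beta.$$
Here $\mathbf u$ is uniform in the unit ball, and $B$ is a Brownian bridge from $0$ to $0$ conditioned to stay in the unit ball. For exceptional pairs put $D=2\sqrt d(R+r)$. Otherwise let $D$ be the least power of two with $D\ge|x-y|$. In that case
\begin{equation}\label{D}
c\,(1+\dist(K,\partial W))\le D\le C\,(1+\dist(K,\partial W))\le C(1+|f^\circ|),
\end{equation}
where $f^\circ$ is the leg that was removed at $x$, or the one removed at $y$.

The block is now closed. Fill $\L$ with independent blocks, continuing the grid of boxes and leaving a margin of width $CR$ at $\partial\L$. Call the resulting law $Q$.

{\em Step 3: entropy.} By the Cameron--Martin formula and convexity, the law of a connecting leg has entropy at most $CD^2$ relative to ${\rm w}_{x,y}$. By \eqref{D}, \eqref{rem} and Theorem \ref{T1}, the non-exceptional connections contribute $o(R^d)$ per box on average. The exceptional ones involve a fraction $O(1/m)$ of the boxes and contribute $O(R^2/m)|\L|$ in total.

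Restriction to the boxes recovers the configurations of Step 1. Thus the chain rule, convexity and \eqref{cond} give
$$H(Q|\M_\L)\le(h(P)+o(1))|\L|.$$

{\em Step 4: energy.} By \eqref{en}, pairs of legs inside the same box contribute at most $(e(P)+o(1))|\L|$ on average. For all other pairs we bound the interaction by the periodised potential, which covers both boundary conditions.

Different boxes are at distance at least $r$, and the number of their legs in a unit cell at any fixed time has bounded second moment. Hence pairs from different boxes contribute at most
$$C|\L|\sum_{z\in\Z^d}\Big(\sup_{z+[-1,1]^d}\bar v\Big)\min\{1,|z|/R\}=o(1)|\L|.$$

It remains to treat the connecting legs. Let $\nu_D$ count the endpoints of the non-exceptional connections with parameter $D$, and let $\nu_*$ count those of the exceptional ones. By \eqref{D}, the points of $\nu_D$ lie within $CD$ of the boundary of their box and had a leg of diameter at least $cD-1$. Therefore $\E\|\nu_D\|^2\le C|\L|\,\alpha(D)D/R$, where
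$$\alpha(D)=\E_P\big[\#\{x\in\xi\cap U\colon\text{a leg at $x$ has }|f|\ge cD-1\}^2\big].$$
By dominated convergence, $\alpha(D)\to0$ as $D\to\infty$. Also $\E\|\nu_*\|^2\le C|\L|/m$. Put $\Sigma=\|\nu_*\|+\sum_D\|\nu_D\|$, where $D$ runs over the powers of two up to $CR$. Minkowski's inequality gives $\E\Sigma^2=o(1)|\L|$.

Condition on the boxes. Let $G_t$ be the Gaussian density of the unconditioned bridge at time $t$, and let $k_{D,t}$ be the uniform law on the ball of radius $2D\tau(t)$ around $0$. The law of $f(t)$ is at most $C\delta_x*k_{D,t}*G_t$ for $t\le\beta/2$. For $t\ge\beta/2$ the same holds with $y$ in place of $x$. By \eqref{bil}, the connecting legs therefore have intensity at most $C\sigma_t*G_t$ at time $t$, where $\|\sigma_t\|\le\Sigma$.

H\"older's inequality and (W) give $\|v*G_t\|_*\le C\tau(t)^{-d/2p}$, which is integrable in $t$. Let $n_t$ count the legs inside the boxes. By \eqref{bil}, the mean energy of all pairs that involve a connecting leg is at most
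$$C\int_0^\beta\tau(t)^{-d/2p}\,\E\big[\Sigma\,(\|n_t\|+\Sigma)\big]\,\d t=o(1)|\L|.$$
Altogether,
\begin{equation}\label{cost}
H(Q|\M_\L)+\E_Q\Phi\le(F(P)+o(1))|\L|.
\end{equation}

{\em Step 5: loop lengths and particle number.} Let $r_k''$ be the mean number of points on loops of length $k$ in one block, divided by $m^d(R+r)^d$. Then
$$\sum_kr_k''=\rho'':=\rho\,R^d/(R+r)^d<\rho.$$
The loops of length $k$ that use a connection contain at most $k$ points per connection. Hence $r_k''=\rho_k(P)+o(1)$ for each $k$.

Fix $R$, $m$ and a small $\eta>0$. Let $A$ be the event that $\omega$ is closed and that $|\xi|/|\L|$ and $\fN_k/|\L|$, $k\le1/\eta$, lie within $\eta$ of $\rho''$ and $r_k''$. The law of large numbers gives $Q(A)\to1$. Any sub-probability measure $G$ satisfies $\log G(A)\ge-(H(Q|G)+\log2)/Q(A)$. Take $G=e^{-\Phi-c|\xi|-C|\L|}\M_\L$. Then \eqref{cost} yields
$$\log\int_Ae^{-\Phi}\,\d\M_\L\ge-(F(P)+c\eta+o(1))|\L|.$$
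At the cost of a factor $N+1$, restrict to one value $N'<N$ of $|\xi|$.

Now add $j=N-N'$ loops of length one inside $\L$. The measure on such loops has mass at least $c|\L|$, and its marginal density at each time is bounded. By Jensen's inequality and $v\in L^1$, the weight is multiplied by at least $(c|\L|)^je^{-Cj}/j!$. Each resulting configuration arises in at most $\binom Nj$ ways. Since $j/|\L|\le\rho-\rho''+2\eta$, the total loss is $e^{-o(1)|\L|}$ after $\eta\downarrow0$.

The proposition follows with $r_k'=r_k''+(\rho-\rho'')\mathbf 1_{k=1}$, for large $R$ and then large $m$.
\end{proof}

\subsection{Finish of the proof of Theorem \ref{T2}}
Proposition \ref{Pup} gives $I\le J^+$. Proposition \ref{Plow} and lower semicontinuity give $J^-\le I$. Hence $I=J^+=J^-$, and Proposition \ref{Pup} provides the minimisers. Convexity holds because $F$ is affine.

Next, $I(0)$ is finite. Take a uniformly shifted grid of cubes of volume $1/\rho$, put a uniform point into each cube, and join it by a Brownian bridge to the point of the next cube in direction $e_1$. Given the shift, the law in a window has density at most $C^{|\xi|}$ with respect to $\M_W$. The differences $f(t)-f'(t)$ have densities with a bounded sum over $f'$. So this law lies in $\mathcal P$ and has $F<\infty$ and $\rho_\infty=\rho$.

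Since $\mathcal R$ is compact, the equality $J^+=J^-=I$ implies the LDP and the formula for ${\rm f}$ by the standard covering argument \cite[Theorem 4.1.11]{DZ10}.\qed

\subsection{Proof of Corollary \ref{C3}}
The value $\chi_\rho(s)$ is the minimum of $I$ on the compact set $\{\sum_kr_k\le\rho-s\}$. It is thus attained, finite, convex, non-decreasing and lower semicontinuous in $s$, and hence continuous.

Let $P$ be a minimiser and $\eps>0$. Propositions \ref{Plow} and \ref{Pup} give $P'$ with $\rho(P')=\rho$, $\rho_\infty(P')=0$ and $F(P')\le F(P)+\eps$. A mixture $P''$ of $P$ and $P'$ has $\rho_\infty(P'')=s$ and $F(P'')\le\chi_\rho(s)+\eps$. This proves the claim about the infimum.

For large $\ell$, the sequence $(\rho_k(P''))_k$ lies in the open set $\{|\rho-\sum_{k\le\ell}r_k-s|<\delta/2\}$. This gives the lower bound. For the upper bound, the event in question implies $\br_N\in\{\sum_{k\le\ell_0}r_k\le\rho-s+2\delta\}$ for every $\ell_0\le\ell$. These compact sets decrease to $\{\sum_kr_k\le\rho-s\}$ as $\ell_0\to\infty$ and $\delta\downarrow0$.

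To treat $\fN^R$, let $\mathcal G_M=\{\Phi+\sum_f|f|^2\le M|\L|\}$ for $M\ge1$. Lemma \ref{Lexp} gives
\begin{equation}\label{GM}
\P_N(\mathcal G_M^{\rm c})\le e^{-(cM-C)|\L|}.
\end{equation}
On $\mathcal G_M$, by \eqref{ss}, there is a time $t$ with $\|n_t\|^2\le CM|\L|$. At that time the following hold.
\begin{itemize}
\item[(a)] A union of $j$ unit cubes contains at most $C\sqrt{Mj|\L|}$ particles.
\item[(b)] At most $C_aM|\L|/\ell$ particles have $\ell$ or more particles within distance $a$.
\end{itemize}

An $R$-crossing loop of length at most $\ell$ either has a leg with $|f|>\sqrt R/\ell$, or stays within $\sqrt R$ of the faces of the grid. By (a), such loops hold at most $(\ell^3M/R+C\sqrt MR^{-1/4})|\L|$ particles.

Among the non-crossing loops of length greater than $\ell'$, those in which at least half of the legs have $|f|>R$ hold at most $2M|\L|/R^2$ particles. By (b), the others hold at most $C_RM|\L|/\ell'$.

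So, given $M$, $\eps$ and $\ell$, for each large $R$ there is $\ell'\ge\ell$ such that
$$\fN_{>\ell'}-\eps|\L|\le\fN^R\le\fN_{>\ell}+\eps|\L|\qquad\text{on }\mathcal G_M.$$
The upper bound above used only that $\fN_{>\ell}$ is large. The lower bound holds jointly for $\fN_{>\ell}$ and $\fN_{>\ell'}$, by intersecting the two open sets. Both bounds therefore carry over to $\fN^R$.\qed

\section{Proof of Theorem \ref{T4}: clusters}

In this section $\L$ is a large torus. We write $\P$ for the grand-canonical path measure of $\mathcal K=H-\mu\mathcal N$ on Fock space, where $\mathcal N$ is the number operator, and $X_t$ for the particle positions at time $t\in[0,\beta]$. Gradients of functions of $X=(x_i)_i$ are taken in all coordinates together.

\subsection{The potential and its defects}

\begin{lemma}[Saturated packings have no channels]\label{Lgeo}
There is $\delta\in(0,\frac1{100})$ with the following property. No finite set $\cH\subset\bar B(0,3)$ and compact connected set $\mathcal C\subset\bar B(0,\frac12)$ of diameter at least $\frac12$ satisfy all of these conditions:
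\begin{itemize}
\item[(i)] no distance between points of $\cH$ lies in $(9\delta,1-7\delta)$;
\item[(ii)] $\dist(\cdot,\cH)\le1+6\delta$ on $\bar B(0,\frac34)$;
\item[(iii)] $\dist(\cdot,\cH)\ge1-5\delta$ on $\mathcal C$.
\end{itemize}
\end{lemma}

\begin{proof}
Otherwise take Hausdorff limits as $\delta\downarrow0$. The limit $\cH$ is $1$-separated, hence finite, and the limit $\mathcal C$ is infinite. The function $\dist(\cdot,\cH)^2$ is at most $1$ on $\bar B(0,\frac34)$ and equals $1$ on $\mathcal C$, so each point of $\mathcal C$ is a local maximum. But this function is strictly convex on each Voronoi cell of $\cH$. Its local maxima are therefore vertices of cells, and there are only finitely many of those.
\end{proof}

Fix this $\delta$. Let $\G$ be a maximal $\delta/2$-separated subset of $\L$, so that every point of $\L$ is within $\delta/2$ of $\G$. Let $m_0=m_0(d,\delta)$ bound the number of points of $\G$ in a ball of radius $2$, and put $A=128m_0$.

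Choose a smooth radial function $u\ge0$ with
$$u=1\text{ for }|x|\le\delta,\qquad u\ge1\text{ for }|x|\le1,\qquad u=A\text{ for }2\delta\le|x|\le1,\qquad u=0\text{ for }|x|\ge1+\delta.$$
Let $v=\lambda u$ with $\lambda\ge1$, and put
$$b=\max\{1,\,8\mu/(\lambda A)\},\qquad E=b\lambda A=\max\{\lambda A,\,8\mu\}.$$
We think of $b$ particles at one spot as a cluster, and of $E$ as the height of the barrier around it.

Write $[s]=\min\{1,\max\{0,s\}\}$ and $\varphi(x)=[2-|x|/\delta]$. For $x,y\in\G$ define
$$\Theta_x(X)=\min\Big\{2,\frac1b\sum_i\varphi(x_i-x)^2\Big\},\qquad\zeta_y=\sin\big(\tfrac\pi2\varphi(\cdot-y)^2\big),$$
$$\theta_x=\sin\big(\tfrac\pi2[4\Theta_x-1]\big),\qquad\tilde\theta_x=\cos\Big(\tfrac\pi2\Big[\max_{y\in\G,\ |y-x|\le1+5\delta}\Theta_y-1\Big]\Big).$$
The {\em indicators at $x$} are the following functions with values in $[0,1]$.
\begin{itemize}
\item For $y\in\G$ with $6\delta\le|x-y|\le1-4\delta$, the function $\Xi_{x,y}=\theta_x^2\max_i\zeta_y(x_i)^2$. It detects a particle in the barrier of a cluster.
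\item If $b>1$, the function $\Xi_x=\tilde\theta_x^2$. It detects a gap without a cluster.
\end{itemize}
These functions and $\Theta_x$ depend only on the particles in $B(x,2)$. Almost everywhere $|\nabla\Theta_x|^2\le8/(b\delta^2)$, and the gradients of the indicators are bounded by a constant that depends only on $\delta$.

We call $x\in\G$ a {\em defect} if $t\mapsto\Theta_x(X_t)$ oscillates by more than $\frac12$ on $[0,\beta]$, or if some indicator at $x$ takes the value $1$ at some time.

\begin{lemma}[Long paths need defects]\label{Lpath}
Every point $w$ on a loop of diameter greater than $1$ is within distance $3$ of a defect.
\end{lemma}

\begin{proof}
Suppose not. The loop contains an arc $\mathcal C\subset\bar B(w,\frac12)$ from $w$ to the boundary of this ball. Let $\cH$ be the set of $x\in\G\cap\bar B(w,3)$ with $\Theta_x(X_t)\ge\frac12$ for all $t$. It contains every point of $\G\cap\bar B(w,3)$ at which $\Theta_x\ge1$ at some time.

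If $x\in\cH$, no particle ever enters the shell $\{7\delta\le|\cdot-x|\le1-5\delta\}$, since otherwise some $\Xi_{x,y}$ would equal $1$. As $\mathcal C$ is connected and has diameter greater than $14\delta$, this gives (iii), with the origin moved to $w$. Every point of $\cH$ has a particle within $2\delta$, so it also gives (i).

If $b=1$, the point of $\G$ nearest to $w$ has $\Theta\ge1$ when the loop passes through $w$. It then lies in $\cH$, which contradicts (iii).

If $b>1$, then $\Xi_y(X_0)<1$ for all $y\in\G\cap\bar B(w,1)$. Each such $y$ is therefore within $1+5\delta$ of $\cH$. This gives (ii) and contradicts Lemma \ref{Lgeo}.
\end{proof}

The main estimate is the following Peierls bound.

\begin{prop}[Defects are rare]\label{Ppei}
For each $q_0>0$ there is a constant $M_0$, and for each $\beta$ a constant $E_0(\beta)$, with the following property. If $b\ge M_0\beta$ and $E\ge E_0(\beta)$, then
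$$\P(\text{all points of $S$ are defects})\le q_0^{|S|}\qquad\text{for all }S\subset\G.$$
The constants do not depend on $\lambda$, $\mu$ or $\L$.
\end{prop}

We prove it in Section 6.4, after two preparations. Call $S\subset\G$ {\em sparse} if its points are at distance at least $5$ from each other.

\subsection{Preparation: increments in time}

\begin{lemma}[Gaussian increments]\label{Linc}
Let $S$ be sparse. For $x\in S$, let $\psi_x$ be a bounded symmetric Lipschitz function of the particles in $B(x,2)$ with $|\nabla\psi_x|^2\le a$. Then, for $0\le s_x<t_x\le\beta$ and $\varrho_x>0$,
$$\P\big(|\psi_x(X_{t_x})-\psi_x(X_{s_x})|\ge\varrho_x\ \ \forall x\in S\big)\le\prod_{x\in S}2\exp\Big(-\frac{\varrho_x^2}{4a(t_x-s_x)}\Big).$$
\end{lemma}

\begin{proof}
Fix the particle number, and let $\epsilon_1\le\epsilon_2\le\dots$ be the eigenvalues of $\mathcal K$ in this sector. We first show that a bounded symmetric function $\psi$ with $|\nabla\psi|^2\le a'$ satisfies the Schatten norm bound
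\begin{equation}\label{sch}
\|e^{-\psi}e^{-\tau\mathcal K}e^\psi\|_q\le e^{\tau a'}\|e^{-\tau\mathcal K}\|_q,\qquad q\ge1,\ \tau>0.
\end{equation}

On the $k$-th exterior power of the sector, let $\hat{\mathcal K}$ and $\hat\psi$ be the sums of the $k$ copies of $\mathcal K$ and $\psi$. Put $\phi_\tau=e^{-\hat\psi}e^{-\tau\hat{\mathcal K}}e^{\hat\psi}\phi$. In the sense of quadratic forms,
$$\frac12\frac{\d}{\d\tau}\|\phi_\tau\|^2=-\big\langle\phi_\tau,(\hat{\mathcal K}-|\nabla\hat\psi|^2)\phi_\tau\big\rangle\le-\sum_{i\le k}(\epsilon_i-a')\,\|\phi_\tau\|^2.$$
So the product of the $k$ largest singular values of $e^{-\psi}e^{-\tau\mathcal K}e^\psi$ is at most $\prod_{i\le k}e^{-\tau(\epsilon_i-a')}$, for every $k$. This weak logarithmic majorisation implies \eqref{sch}.

Let $\alpha_x\in\R$. Cut $[0,\beta]$ at all the times $s_x,t_x$ into intervals of lengths $\tau_l$. Let $\psi^{(l)}$ be the sum of $\alpha_x\psi_x$ over those $x$ for which $[s_x,t_x]$ contains the $l$-th interval. The gradients of different $\psi_x$ are orthogonal, since they involve different particles. The Feynman--Kac formula gives
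$$\E\exp\Big(\sum_x\alpha_x\big(\psi_x(X_{t_x})-\psi_x(X_{s_x})\big)\Big)=\frac{\Tr\prod_le^{-\psi^{(l)}}e^{-\tau_l\mathcal K}e^{\psi^{(l)}}}{\Tr e^{-\beta\mathcal K}}.$$
In each sector, apply H\"older's inequality with exponents $\beta/\tau_l$, and then \eqref{sch}. This bounds the ratio by $\exp(a\sum_x\alpha_x^2(t_x-s_x))$. Markov's inequality, for each choice of signs, completes the proof.
\end{proof}

\subsection{Preparation: local changes of the Gibbs state}

\begin{lemma}[Indicators are small in tilted states]\label{Lloc}
Let $S$ be sparse, choose one indicator $\Xi^x$ at each $x\in S$, and put $G=\kappa\sum_{x\in S}\Xi^x$ with $\kappa>0$. Let $\Gamma$ be the Gibbs state of $\mathcal K-G$. There is $C=C(d,\beta,\kappa)$ such that $\langle\Xi^x\rangle_\Gamma\le C/E$ for all $x\in S$.
\end{lemma}

\begin{proof}
We may assume that $E$ is large. The state $\Gamma$ minimises
$$\cF(\Gamma')=\langle\mathcal K-G\rangle_{\Gamma'}-\beta^{-1}\mathsf S(\Gamma'),$$
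where $\mathsf S$ is the von Neumann entropy. Fix $x\in S$. We use two operations on states.

{\em Selection.} Let $\theta=\theta_x$ if $\Xi^x=\Xi_{x,y}$, and $\theta=\tilde\theta_x$ if $\Xi^x=\Xi_x$. Put $\theta'=\sqrt{1-\theta^2}$ and $\pi=\langle\theta^2\rangle_\Gamma$. We may assume $\pi>0$. Let $\Gamma_1$ and $\Gamma_0$ be the normalised versions of $\theta\Gamma\theta$ and $\theta'\Gamma\theta'$.

By the IMS localisation formula, the energy of $\pi\Gamma_1+(1-\pi)\Gamma_0$ exceeds that of $\Gamma$ by $\langle|\nabla\theta|^2+|\nabla\theta'|^2\rangle_\Gamma\le C$. Also $\mathsf S(\Gamma)\le\pi\mathsf S(\Gamma_1)+(1-\pi)\mathsf S(\Gamma_0)+\log2$, since pinching increases entropy. As $\cF(\Gamma_0)\ge\cF(\Gamma)$, we obtain
\begin{equation}\label{sel}
\pi\,\big(\cF(\Gamma_1)-\min\cF\big)\le C.
\end{equation}

{\em Removal.} Let $\zeta=\sin\vartheta$ and $\eta=\cos\vartheta$, where $\vartheta\colon\L\to[0,\frac\pi2]$ is Lipschitz and supported in $B(x,2)$. The isometry $\phi\mapsto\zeta\phi\oplus\eta\phi$ lifts to an isometry from Fock space into the tensor product of two Fock spaces. Let $\Gamma_1^\zeta$ and $\Gamma_1^\eta$ be the two marginals of the image of $\Gamma_1$.

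This is Fock-space localisation \cite{L11}, and it has three standard properties. The particle positions in $\Gamma_1^\eta$ arise from those in $\Gamma_1$ by keeping each $x_i$ independently with probability $\eta(x_i)^2$. The kinetic energies of the marginals add up to that of $\Gamma_1$ plus $\langle\sum_i|\nabla\vartheta(x_i)|^2\rangle_{\Gamma_1}$. Finally, $\mathsf S(\Gamma_1)\le\mathsf S(\Gamma_1^\zeta)+\mathsf S(\Gamma_1^\eta)$.

Put $N_\zeta=\sum_i\zeta(x_i)^2$. Compare $\Gamma_1^\zeta$ with the free Dirichlet gas in $B(x,2)$ at chemical potential $-1$. This shows that its kinetic energy minus $\beta^{-1}\mathsf S(\Gamma_1^\zeta)$ is at least $-\langle N_\zeta\rangle_{\Gamma_1}-C$. Since $S$ is sparse, $G$ changes by at most $\kappa$. Therefore
\begin{equation}\label{remv}
\cF(\Gamma_1^\eta)\le\cF(\Gamma_1)+\Big\langle(\mu+1)N_\zeta+\sum_i|\nabla\vartheta(x_i)|^2-\mathcal W\Big\rangle_{\Gamma_1}+C,
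\end{equation}
where $\mathcal W=\sum_{i<j}v(x_i-x_j)\big(1-\eta(x_i)^2\eta(x_j)^2\big)\ge0$.

{\em The case $\Xi^x=\Xi_{x,y}$.} Take $\zeta=\zeta_y$, and let $N_0$ be the number of particles in $B(y,2\delta)$. Under $\Gamma_1$ there are at least $b/4$ particles in $B(x,2\delta)$. Each of them interacts with strength $\lambda A$ with each particle in $B(y,2\delta)$. Two particles in $B(y,2\delta)$ interact with strength at least $\lambda$. Hence
$$\mathcal W\ge\frac E4N_\zeta+\frac\lambda2N_\zeta(N_0-1).$$
Since $|\nabla\vartheta|^2\le\pi^2\delta^{-2}\zeta$ (here $\pi$ is the circle constant), we have
$$\sum_i|\nabla\vartheta(x_i)|^2\le C\sqrt{N_\zeta N_0}\le\tfrac12N_\zeta N_0+C.$$
Now use $\mu\le E/8$ and $\lambda/2\le E/16$ in \eqref{remv}. This gives
$$\cF(\Gamma_1)-\min\cF\ge(E/16-1)\langle N_\zeta\rangle_{\Gamma_1}-C.$$
As $\Xi_{x,y}\le\theta_x^2N_\zeta$, the claim follows from \eqref{sel}.

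{\em The case $\Xi^x=\Xi_x$.} Here $b>1$, so $\mu=E/8$. Put $n=\lceil\mu/\lambda\rceil$. Under $\Gamma_1$ the ball $B(x,1+4\delta)$ holds at most $2bm_0\le n/8$ particles. Choose $\vartheta$ supported in this ball, with $\eta=0$ on $B(x,1+2\delta)$ and $|\nabla\vartheta|\le C$. By \eqref{remv}, the removal raises $\cF$ by at most $(\mu+C)n/8+C$.

Then add $n$ bosons in a fixed smooth orbital supported in $B(x,\delta/2)$. The new state is a tensor product, so the entropy is unchanged. The new particles do not interact with the old ones. Thus $\cF$ changes by at most
$$Cn-\mu n+\tfrac\lambda2n(n-1)+\kappa\le-n(\mu/2-C)+\kappa.$$
Hence $\cF(\Gamma_1)-\min\cF\ge n(3\mu/8-C)-C\ge cE$. Since $\langle\Xi_x\rangle_\Gamma=\langle\theta^2\rangle_\Gamma$, the claim follows from \eqref{sel}.
\end{proof}

\subsection{Proof of Proposition \ref{Ppei}}
Fix a small $q>0$. A dyadic interval of generation $j$ is one of the $2^j$ equal parts of $[0,\beta]$. For any $j$, each defect $x$ is of one of three types:
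\begin{itemize}
\item[(I)] $\Theta_x$ oscillates by more than $\frac12$ on $[0,\beta]$;
\item[(II)] an indicator at $x$ oscillates by more than $\frac12$ on a dyadic interval of generation $j$;
\item[(III)] an indicator $\Xi$ at $x$ satisfies $\int_0^\beta\Xi(X_t)\,\d t\ge\beta2^{-j-1}$.
\end{itemize}
Let $S$ be sparse, with one indicator chosen at each point. We claim that, for each type, all points of $S$ are of this type with probability at most $q^{|S|}$.

Suppose that a continuous function oscillates by more than $\frac12$ on an interval of generation $j$. By dyadic chaining, for some $i\ge0$ its increment over some interval of generation $j+i$ exceeds $2^{-i/4}/40$ in absolute value. Sum the bound of Lemma \ref{Linc} over all choices of these intervals. For types (I) and (II) this gives the bound
$$\Big(\sum_{i\ge0}2^{j+i+1}\exp\Big(-\frac{2^{j+i/2}}{6400\,a\beta}\Big)\Big)^{|S|}.$$
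For type (I) we take $j=0$ and $a=8/(b\delta^2)$. The sum is then at most $q$ if $b\ge M_0\beta$ with $M_0$ large. For type (II), $a$ depends only on $\delta$, and we fix $j=j(\beta)$ so large that the sum is at most $q$.

For type (III), choose $\kappa$ with $\exp(1-\kappa\beta2^{-j-1})\le q$. The Feynman--Kac formula, the Gibbs variational principle and Lemma \ref{Lloc} give
\begin{equation}\label{tilt}
\E\,e^{\int_0^\beta G(X_t)\,\d t}=\frac{\Tr e^{-\beta(\mathcal K-G)}}{\Tr e^{-\beta\mathcal K}}\le e^{\beta\langle G\rangle_\Gamma}\le e^{|S|},
\end{equation}
provided $E\ge E_0(\beta)$. Markov's inequality proves the claim.

An arbitrary nonempty $S$ contains a sparse subset $S_0$ with $|S_0|\ge c|S|$. If all its points are defects, a third of them have the same type. There are at most $m_0+1$ indicators at each point. So the probability is at most $3\,(2m_0+2)^{|S_0|}q^{|S_0|/3}$, which is at most $q_0^{|S|}$ for small $q$.\qed

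\subsection{Finish of the proof of Theorem \ref{T4}}
Call two points of $\G$ adjacent if their distance is at most $7$. The number of connected sets of size $k$ that contain a given point is at most $\kappa_0^k$, for some $\kappa_0=\kappa_0(d,\delta)$. We use Proposition \ref{Ppei} with $q_0=1/(4\kappa_0)$.

{\em Choice of the potential.} Fix $\beta_0\le\min\{1/M_0,\beta_*/(4d)\}$, and then $\lambda\ge\max\{1,E_0(\beta_0)/A\}$. Proposition \ref{Ppei} then applies at $\beta_0$ for every $\mu$. At any other $\beta$ it applies for all large $\mu$.

Put $\varsigma=\sqrt{\beta_*/\beta_0}\ge2\sqrt d$. Replacing $v$ by $\varsigma^{-2}v(\cdot/\varsigma)$ is a change of scale that turns $\beta_0$ into $\beta_*$. The rescaled potential is bounded away from zero on $\{|x|\le2\sqrt d\}$. Dividing $W$ into at most $|W|$ boxes with sides in $[1,2]$ shows that it satisfies \eqref{V}. It remains to prove (1) and (2) for the unscaled potential, whenever Proposition \ref{Ppei} applies.

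{\em Proof of (1).} By Theorem \ref{T2}, ${\rm f}$ is finite and convex in $\rho$. By \eqref{ss} and Lemma \ref{Lexp},
\begin{equation}\label{Zn}
Z_n\le\exp(-cn^2/|\L|+Cn+C|\L|),
\end{equation}
so ${\rm f}$ grows superlinearly. Let $\mu$ be a slope of ${\rm f}$ at $\rho$. Then $\mu\to\infty$ as $\rho\to\infty$.

We have the usual equivalence of ensembles, $\P(|\xi|=N)\ge e^{-o(|\L|)}$. Indeed, the terms of $\sum_ne^{\beta\mu n}Z_n$ with $n/|\L|\to\rho'>0$ are controlled by Theorem \ref{T2}, and those with large $n/|\L|$ by \eqref{Zn}. The terms with $n=o(|\L|)$ are at most $e^{o(|\L|)}$, while $\mu\rho-{\rm f}(\beta,\rho)\ge0$ because $\limsup_{\rho'\downarrow0}{\rm f}(\beta,\rho')\le0$.

By Lemma \ref{Lpath}, a loop of diameter at least $D>1$ lies within distance $3$ of a connected set of at least $cD$ defects. Let $\mathcal B_D$ be the union of all connected components of defects of this size or larger. Summing Proposition \ref{Ppei} over families of disjoint connected sets gives
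$$\E\,2^{|\mathcal B_D|}\le\exp\Big(|\G|\sum_{k\ge cD}(2q_0\kappa_0)^k\Big)\le\exp\big(C2^{-cD}|\L|\big).$$
Hence, for each $\eps>0$ and for $D$ large,
$$\P_N(|\mathcal B_D|\ge\eps|\L|)\le e^{-\eps|\L|/2}\qquad\text{for all large }N.$$

Fix $s>0$, and choose $M$ so that \eqref{GM} is at most $e^{-|\L|}$. Consider the event $\mathcal G_M\cap\{|\mathcal B_D|<\eps|\L|\}$. By (a) in Section 5.4, the loops of diameter at least $D$ hold at most $C\sqrt{M\eps}\,|\L|$ particles. By (b), the other loops of length greater than $\ell$ hold at most $C_DM|\L|/\ell$.

Choose $\eps\in(0,1)$ small, then $D$, and then $\ell$ large. On this event we then have $\fN_{>\ell}\le s|\L|/2$. Corollary \ref{C3} gives $\chi_\rho(s)-\chi_\rho(0)\ge\eps/2>0$.

{\em Proof of (2).} The kernel $\gamma(x,y)$ of the one-particle density matrix is nonnegative, shift-invariant and of positive type. Hence its norm is $\int\gamma(0,y)\,\d y$, and $\gamma(0,y)\le\langle\mathcal N\rangle/|\L|\le C$ by \eqref{Zn}.

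Let $\mathcal T$ be the second quantisation of the operator with kernel $\mathbf 1\{|x-y|\ge D\}$. In the $n$-particle sector $\|\mathcal T\|\le n|\L|$. By the Feynman--Kac formula,
$$|\L|\int_{|y|\ge D}\gamma(0,y)\,\d y=\frac{\Tr\mathcal Te^{-\beta\mathcal K}}{\Tr e^{-\beta\mathcal K}}$$
is the total mass of a measure $\P'$ on configurations of loops and one open path, whose ends are at distance at least $D$.

The proofs of Lemma \ref{Linc} and of \eqref{tilt} bound trace norms sector by sector. Inserting $\mathcal T$ therefore costs a factor $|\L|\langle\mathcal N\rangle$, where the mean is taken in the Gibbs state of $\mathcal K$ or of $\mathcal K-G$. By \eqref{Zn} and $0\le G\le C|\L|$, this factor is at most $C|\L|^2$. So Proposition \ref{Ppei} holds for $\P'$ with this additional factor.

The proof of Lemma \ref{Lpath} applies to the open path without change. The path thus produces a connected set of at least $cD$ defects, and the mass of $\P'$ is at most $C|\L|^34^{-cD}$. Taking $D=C'\log|\L|$ with $C'$ large gives $\int\gamma(0,y)\,\d y\le CD^d+1$.\qed

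\end{document}
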